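\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\<{\langle}\def\>{\rangle}\def\ve{\varepsilon}

\title{\bf The Optimal Harnack Inequality for Singular Stochastic Equations on Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the best Harnack inequality that holds for $dX=(AX+F(X))dt+\sigma dW$ simultaneously for all $m$-dissipative drifts $F$, in the framework of Da Prato, R\"ockner and Wang. We need neither a sector condition on $A$ nor a bounded inverse of $\sigma$. The answer is the Harnack inequality of a one-dimensional Gaussian kernel whose variance solves a scalar differential equation built from $A$ and $\sigma$. In infinite dimensions a single smooth drift makes it sharp for all times, powers and directions, so that an Osgood type condition is necessary and sufficient. The noises $\sigma=(-A)^{-\gamma}$ are covered with no upper bound on $\gamma$. We also disprove the conjecture that the infinitesimally invariant measure has full support.
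\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}: 60H15, 35R15, 47D07.

\section{Introduction, framework and main results}

This paper takes up the dimension-free Harnack inequality, of the type introduced in \cite{W97}, which Da Prato, R\"ockner and Wang \cite{DRW} proved for equations with singular dissipative drift. Our aim is to find its optimal form when the linear part is general and the noise need not be invertible. We begin with the setting, which goes back to \cite{DR}.

Let $W$ be a cylindrical Wiener process on a real separable Hilbert space $H$. We study
\begin{equation}\label{eq}
dX(t)=(AX(t)+F(X(t)))dt+\sigma dW(t),\qquad X(0)=x,
\end{equation}
under the following hypotheses.

\medskip\noindent(H1) $A$ generates a $C_0$-semigroup $e^{tA}$, and $\<Ax,x\>\le\omega|x|^2$ on $D(A)$ for some $\omega\in\R$.

\medskip\noindent(H2) $\sigma\in L(H)$ is self-adjoint and injective, and $\int_0^1\|e^{tA}\sigma\|_{HS}^2dt<\infty$.

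\medskip\noindent(H3) $F:D(F)\subset H\to2^H$ is $m$-dissipative. The element of least norm in $F(x)$ is denoted by $F_0(x)$.

\medskip
Let $\mathcal E_A$ be the real span of the functions $\cos\<\zeta,\cdot\>$ and $\sin\<\zeta,\cdot\>$, $\zeta\in D(A^*)$. The Kolmogorov operator acts on it by
\[
L_0\varphi(x)=\tfrac12{\rm Tr}(\sigma^2D^2\varphi(x))+\<x,A^*D\varphi(x)\>+\<F_0(x),D\varphi(x)\>.
\]

\noindent(H4) $\mu$ is a probability measure on $H$ with $\mu(D(F))=1$, $\int(|x|+|F_0(x)|)\mu(dx)<\infty$, and $\int L_0\varphi\,d\mu=0$ for all $\varphi\in\mathcal E_A$.

\medskip
Put $H_0={\rm supp}\,\mu$. The next statement defines the transition semigroup. It is known under stronger assumptions (\cite{DR}, \cite[Theorems 1.2 and 1.3]{DRW}).

\begin{Theorem}\label{semi}
Assume {\rm(H1)--(H4)}. The closure $L_\mu$ of $(L_0,\mathcal E_A)$ in $L^1(\mu)$ generates a Markov $C_0$-semigroup $P_t^\mu$ with invariant measure $\mu$. There is a unique semigroup of probability kernels $p_t=p_t^\mu$ on $H_0$ such that $p_tf$ is a continuous version of $P_t^\mu f$ for every bounded Lipschitz $f$.
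\end{Theorem}

The main result of \cite{DRW}, Theorem 1.6 there, is that for $p>1$, $f\ge0$ and $x,y\in H_0$
\begin{equation}\label{old}
(p_tf(x))^p\le p_tf^p(y)\exp\Big[\|\sigma^{-1}\|^2\frac{p\,\omega|x-y|^2}{(p-1)(1-e^{-2\omega t})}\Big].
\end{equation}
Besides more integrability in (H2) and (H4), it requires $\sigma^{-1}\in L(H)$, a sector condition on $A$, and finite-dimensional $A$-invariant subspaces with dense union. The authors expected that $\sigma=(-A)^{-\gamma}$ could be allowed for $\gamma\le1/2$ \cite[Remark 1.1(iv)]{DRW}, and they conjectured that $H_0=H$ \cite[Remark 1.4(iv)]{DRW}.

Our results depend on $A$ and $\sigma$ only through the function
\begin{equation}\label{h}
h(r)=\inf\{|\sigma z|^2-2r\<Az,z\>:\ z\in D(A),\ |z|=1\},\qquad r>0.
\end{equation}
It is concave, hence locally Lipschitz, and $-2\omega r\le h(r)\le C(1+r)$. So for $\ve>0$ the problem $q_\ve'=h(q_\ve)$, $q_\ve(0)=\ve$, has a global positive solution. We set
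\[
q(t)=\lim_{\ve\downarrow0}q_\ve(t)
\]
and introduce one further condition.

\medskip\noindent(O) For some $\delta>0$, $h>0$ on $(0,\delta]$ and $\displaystyle\int_0^\delta\frac{dr}{h(r)}<\infty$.

\medskip
Under (O) we have $\int_0^{q(t)}dr/h(r)=t$. Thus $q$ is continuous, $q(0)=0$, and $q>0$ and $q'=h(q)$ on $(0,\infty)$. If (O) fails, then by concavity either $h\le0$, or $h>0$ near $0$ and the integral diverges. In both cases $q\equiv0$.

Let $\Phi$ be the standard normal distribution function and put
\[
\Theta_a(s)=\Phi(\Phi^{-1}(s)+a).
\]
For finite $a$ this is continuous on $[0,1]$, with $\Theta_a(0)=0$ and $\Theta_a(1)=1$. Our main results are the next two theorems. The functions $f$ in them are bounded and Borel.

\begin{Theorem}\label{main}
Assume {\rm(H1)--(H4)} and {\rm(O)}. Let $t>0$, $x,y\in H_0$ and $a=|x-y|/\sqrt{q(t)}$. Then
\begin{equation}\label{iso}
p_tf(x)\le\Theta_a(p_tf(y)),\qquad0\le f\le1.
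\end{equation}
Consequently, for every $p>1$,
\begin{equation}\label{har}
(p_tf(x))^p\le p_tf^p(y)\exp\Big[\frac{p\,|x-y|^2}{2(p-1)q(t)}\Big],\qquad f\ge0.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{opt}
Let $\dim H=\infty$ and let $A,\sigma$ satisfy {\rm(H1), (H2)}. There are an $m$-dissipative $F\in C^\infty(H;H)$ of polynomial growth and a measure $\mu$ as in {\rm(H4)}, with all moments finite and $H_0=H$, such that the following holds. For all $t>0$, $v\in H\setminus\{0\}$, $s\in(0,1)$ and $p>1$, with $a=|v|/\sqrt{q(t)}\in(0,\infty]$,
\begin{align}
&\sup\{p_tf(y+v):\ y\in H,\ 0\le f\le1,\ p_tf(y)\le s\}=\Theta_a(s),\label{opt1}\\
&\sup\{(p_tf(y+v))^p:\ y\in H,\ f\ge0,\ p_tf^p(y)\le1\}=\exp\frac{pa^2}{2(p-1)}.\label{opt2}
\end{align}
\end{Theorem}

Hence, in infinite dimensions, a Harnack inequality with a finite constant depending only on $p$, $t$ and $x-y$ holds for every drift satisfying (H3), (H4) if and only if (O) holds. The best such inequality common to all drifts is \eqref{har}. We make no optimality claim for constants that depend on $x$ and $y$ separately.

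Theorem \ref{main} has the following consequences.

\begin{Corollary}\label{c1}
Assume {\rm(H1)--(H4)} and {\rm(O)}.
\begin{enumerate}
\item[(i)] Only one measure satisfies {\rm(H4)}, and it is equivalent to each $p_t(x,\cdot)$, $t>0$.
\item[(ii)] We have $p_t(L^p(\mu))\subset C(H_0)$ for $p>1$, and $|p_t(x,B)-p_t(y,B)|\le2\Phi(a/2)-1$ for Borel sets $B$.
\item[(iii)] $(p_t)_{t>0}$ extends to a semigroup of probability kernels on $H$, with $p_t(x,H_0)=1$, which satisfies \eqref{iso} and \eqref{har} for all $x,y\in H$.
\end{enumerate}
\end{Corollary}

\begin{Corollary}\label{c2}
Assume {\rm(H1)--(H4)} with $A$ self-adjoint, $\omega<0$ and $\sigma=(-A)^{-\gamma}$, where $\gamma>0$ is arbitrary. Then {\rm(O)} holds and
\[
q(t)\ge\gamma^{-2\gamma}t^{1+2\gamma}.
\]
If the eigenvalues of $-A$ satisfy $\lambda_k\to\infty$ and $\lambda_{k+1}/\lambda_k\to1$, the ratio of the two sides tends to $1$ as $t\to0$.
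\end{Corollary}

The support conjecture fails, even for densely defined gradient drifts.

\begin{Theorem}\label{supp}
Let $A$ be the Dirichlet Laplacian on $H=L^2(0,1)$ and $\sigma=I$. There are a convex lower semicontinuous $V:H\to[0,\infty]$, for which $F=-\partial V$ has dense domain, and a measure $\mu$ as in {\rm(H4)} with $\int(1+|x|^2)(1+|F_0|)d\mu<\infty$, such that $H_0$ is a half-space. All hypotheses of {\rm\cite[Theorem 1.6]{DRW}} hold in this example.
\end{Theorem}

\begin{Remark}
(i) If $\sigma^{-1}\in L(H)$, then $h(r)\ge\|\sigma^{-1}\|^{-2}-2\omega r$. Hence $q(t)\ge\|\sigma^{-1}\|^{-2}(1-e^{-2\omega t})/(2\omega)$, and \eqref{har} contains \eqref{old}.

(ii) For the Dirichlet Laplacian on a smooth bounded domain in $\R^d$ and $\sigma=(-A)^{-\gamma}$, (H2) means $\gamma>(d-2)/4$. The range $\gamma\le1/2$ forces $d\le3$, whereas Corollary \ref{c2} allows every $d$.

(iii) Let $A$ be the Dirichlet Laplacian on $(0,1)$ and write $l=\log(1/r)$ for small $r$. For $\sigma=\exp(-(-A)^\beta)$ with $0<\beta<1$ we have $h(r)\ge\min\{\sqrt r,2r(l/4)^{1/\beta}\}$, so (O) holds. For $\sigma=\exp(A/\log(e-A))$, an eigenvalue of $-A$ in $[l\log l,4l\log l]$ gives $h(r)\le9rl\log l$, so (O) fails. Yet for $F=0$ the Cameron--Martin formula gives a Harnack inequality at every $t>0$. So the linear equation does not reveal the threshold.
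\end{Remark}

\begin{Remark}
Several earlier results allow non-invertible noise. The linear case is treated in \cite{RW}. The papers \cite{W07,L,O} consider monotone equations with Hilbert--Schmidt noise whose dissipation controls the norm $|\sigma^{-1}\cdot|$. If the dissipation comes from $A$ alone and $\sigma=(-A)^{-\gamma}$, this again means $\gamma\le1/2$. The closest extension of \cite{DRW} is \cite{ABF}, where the exponent involves $|\sigma^{-1}(x-y)|$. It assumes either that $F$ is Lipschitz and $\|\sigma^{-1}e^{tA}\|\le Kt^{-\gamma}$ with $\gamma<1$, or that $F$ is suitably compatible with the range of $\sigma$. For the Markov process associated with $p_t$ when $\sigma$ is invertible, see \cite{BCR}.

Our proofs use several known ideas. Section 2 follows the scheme of \cite{DR}. Coupling by change of measure is due to \cite{ATW}, and a linear coupling drift that blows up at the final time is used in \cite{W11}. Inequalities of the form \eqref{iso} appear in \cite{BGL} under curvature bounds. Trading dissipation against the cost of a control is the principle of the Lebeau--Robbiano method (see \cite{DM}), and \cite{LX} discusses the link between null controllability and the strong Feller property.
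\end{Remark}

Section 2 proves Theorem \ref{semi} and reduces Theorem \ref{main} to Lipschitz drifts, which are treated in Section 3. Theorem \ref{main} and its corollaries follow in Section 4. Sections 5 and 6 prove Theorems \ref{opt} and \ref{supp}. Standard facts on mild solutions and Gaussian measures are taken from \cite{DZ}.

\section{Reduction to Lipschitz drifts}

By (H2), $W_A(t)=\int_0^te^{(t-s)A}\sigma dW(s)$ is a mean square continuous Gaussian process. We take a predictable version, whose paths are locally integrable to every power. For Lipschitz $G:H\to H$, equation \eqref{eq} with $G$ in place of $F$ is solved path by path. We write $X^G(t,x)$ for the mild solution and $P_t^G$ for its semigroup.

We shall often estimate the derivative of $|Z|^2$, possibly times a $C^1$ weight, for a mild solution of $Z'=AZ+k$ with $k\in L^1(0,T;H)$. Such inequalities are meant in integrated form. To justify them, approximate $Z(0)$ by elements of $D(A)$ and $k$ by $C^1$ functions, and compute with the resulting classical solutions. Then bound $\<AZ,Z\>$ from above by a bounded quadratic form, integrate, and pass to the uniform limit.

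For example, let $G-cI$ be dissipative, and let $X$ and $\hat X$ be mild solutions with the same noise and with drifts $G(X)$ and $G(\hat X)+k$. Then
\begin{equation}\label{stab}
|X(t)-\hat X(t)|\le e^{(\omega+c)t}|X(0)-\hat X(0)|+\int_0^te^{(\omega+c)(t-s)}|k(s)|ds.
\end{equation}

The Yosida approximations $F_\alpha=\alpha^{-1}((I-\alpha F)^{-1}-I)$ are Lipschitz and dissipative. On $D(F)$ they satisfy $|F_\alpha|\le|F_0|$ and $F_\alpha\to F_0$ as $\alpha\to0$. Hence $\|F_\alpha-F_0\|_1\to0$, where $\|\cdot\|_1$ is the norm of $L^1(\mu)$.

\begin{Proposition}\label{approx}
Assume {\rm(H1)--(H4)}. For all $t>0$ and $x\in H_0$, $P_t^{F_\alpha}(x,\cdot)\to p_t^\mu(x,\cdot)$ weakly as $\alpha\to0$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{semi} and Proposition \ref{approx}]
Fix an orthonormal basis in $D(A^*)$, and let $\pi_n$ be the projection onto the span of its first $n$ vectors. Every $g\in C_b^1(H)$ can be reached from $\mathcal E_A$ by finitely many successive limits in which the functions and their gradients converge boundedly and pointwise. Indeed, compose with $\pi_n$, cut off, periodize, and take Fej\'er means. In particular $\mathcal E_A$ is dense in $L^1(\mu)$. Put $\omega_1=\omega^++1$ and let $\kappa>2\omega_1$.

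\smallskip{\bf Step 1: dissipativity.} Since $\mathcal E_A$ is an algebra, (H4) gives
\[
\int\big(\chi'(\varphi)L_0\varphi+\tfrac12\chi''(\varphi)|\sigma D\varphi|^2\big)d\mu=0,\qquad\varphi\in\mathcal E_A,
\]
for polynomials $\chi$, and hence for $\chi\in C^2(\R)$. Taking $\chi(s)=\sqrt{s^2+\ve}$ and $\ve\to0$, we get $\int{\rm sgn}(\varphi)L_0\varphi\,d\mu\le0$. So $\|\varphi\|_1\le\|\varphi-\lambda L_0\varphi\|_1$ for $\lambda>0$.

If $(0,g)$ is in the closure of the graph of $L_0$, it follows that $\|\varphi\|_1\le\|\varphi-\lambda L_0\varphi-g\|_1$. Letting $\lambda\to0$ and then $\varphi\to g$ gives $g=0$. Thus $L_\mu$ is a well-defined closed dissipative operator.

\smallskip{\bf Step 2: the linear resolvent.} Let $U_\kappa=\int_0^\infty e^{-\kappa t}P_t^0dt$. We claim that for $g\in C_b^1(H)$
\begin{equation}\label{res}
U_\kappa g\in D(L_\mu),\qquad(\kappa-L_\mu)U_\kappa g=g-\<F_0,DU_\kappa g\>.
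\end{equation}
We have
\[
P_t^0e^{i\<\zeta,\cdot\>}(x)=\exp\Big(i\<e^{tA^*}\zeta,x\>-\frac12\int_0^t|\sigma e^{sA^*}\zeta|^2ds\Big).
\]
So for $g\in\mathcal E_A$ we get $P_t^0g\in\mathcal E_A$ and $L_0P_t^0g=\partial_tP_t^0g+\<F_0,DP_t^0g\>$. These terms are continuous in $t$ with values in $L^1(\mu)$, and of norm $O(e^{2\omega^+t})$. As $L_\mu$ is closed, integration yields \eqref{res} for $g\in\mathcal E_A$. Since $DP_t^0g=e^{tA^*}P_t^0Dg$, \eqref{res} is preserved by the limits described at the start of the proof. This proves the claim.

\smallskip{\bf Step 3: smooth drifts.} Let $\mathcal G$ be the set of maps $G=g\circ\pi_n$, where $n$ is arbitrary, $g$ is a smooth compactly supported vector field on $\pi_nH$, and $G-I$ is dissipative.

Every Lipschitz dissipative $G$ is a pointwise limit of maps $G_n\in\mathcal G$ with $|G_n(x)|\le C(1+|x|)$. To see this, mollify $\pi_nG$ on $\pi_nH$ at scale $1/n$, and multiply by $\theta_n(|\pi_nx|)$. Here $\theta_n$ is a compactly supported cutoff with $\theta_n=1$ on $[0,n]$ and $C(1+r)|\theta_n'(r)|\le1$. Then $\|G_n-G\|_1\to0$, and $X^{G_n}(t,x)\to X^G(t,x)$ by \eqref{stab}. In particular $F_0$ lies in the $L^1(\mu)$-closure of $\mathcal G$.

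Let $G\in\mathcal G$ and $f\in C_b^2(H)$. The map $x\mapsto X^G(t,x)$ is smooth. By the variational equations its first two derivatives are bounded by $e^{\omega_1t}$ and $\|D^2G\|_\infty e^{2\omega_1t}$. Hence $u=\int_0^\infty e^{-\kappa t}P_t^Gf\,dt$ is in $C_b^2(H)$, and $|Du|\le\|Df\|_\infty$.

For $\varphi\in C_b^2(H)$, consider $\delta^{-1}(P_\delta^G-P_\delta^0)\varphi(x')$. By the mild equation it is bounded by $C\|D\varphi\|_\infty$ for $\delta\le1$, and it tends to $\<G,D\varphi\>(x)$ as $\delta\to0$, $x'\to x$. So $s\mapsto P_{t-s}^0P_s^Gf(x)$ is Lipschitz, with right derivative $P_{t-s}^0\<G,DP_s^Gf\>(x)$. Integrating over $[0,t]$ and taking Laplace transforms gives $u=U_\kappa(f+\<G,Du\>)$. By \eqref{res},
\begin{equation}\label{res2}
(\kappa-L_\mu)u=f+\<G-F_0,Du\>.
\end{equation}
Therefore $\kappa-L_\mu$ has dense range. By the Lumer--Phillips theorem, $L_\mu$ generates a contraction semigroup $P_t^\mu$. It preserves $\mu$, because $\int L_\mu u\,d\mu=0$ for all $u\in D(L_\mu)$.

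\smallskip{\bf Step 4: the kernels.} Apply $(\kappa-L_\mu)^{-1}$ to \eqref{res2} and invert the Laplace transform. This gives
\[
P_t^Gf-P_t^\mu f=\int_0^tP_{t-s}^\mu\<G-F_0,DP_s^Gf\>ds,
\]
and so
\begin{equation}\label{L1}
\|P_t^Gf-P_t^\mu f\|_1\le te^{\omega_1t}{\rm Lip}(f)\|G-F_0\|_1.
\end{equation}
By approximation, \eqref{L1} holds for $G=F_\alpha$ and all bounded Lipschitz $f$.

Let ${\rm Lip}(f)\le1$ and $x\in H_0$. By \eqref{stab}, $P_t^{F_\alpha}f$ is $e^{\omega t}$-Lipschitz. Averaging over the ball $B(x,r)$ therefore gives
\[
|P_t^{F_\alpha}f(x)-P_t^{F_\beta}f(x)|\le2e^{\omega t}r+te^{\omega_1t}\frac{\|F_\alpha-F_0\|_1+\|F_\beta-F_0\|_1}{\mu(B(x,r))}.
\]
So $P_t^{F_\alpha}(x,\cdot)$ is Cauchy in the Wasserstein metric $W_1$, which is complete. Call the limit $p_t(x,\cdot)$.

For bounded Lipschitz $f$, the function $p_tf$ is Lipschitz on $H_0$, and it is a version of $P_t^\mu f$ by \eqref{L1}. In particular $P_t^\mu$ is Markov. Continuous functions on $H_0$ that agree $\mu$-a.e.\ agree everywhere. This gives $p_t(x,H_0)=1$, by taking $f=1\wedge{\rm dist}(\cdot,H_0)$. It also gives the semigroup property and uniqueness.
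\end{proof}

\section{The Lipschitz case}

\begin{Proposition}\label{lip}
Assume {\rm(H1), (H2)} and {\rm(O)}, and let $G$ be Lipschitz and dissipative. Then \eqref{iso} holds for $P_t^G$ and all $x,y\in H$.
\end{Proposition}

\begin{proof}
Fix $T>0$ and $x\ne y$. Put $a=|x-y|/\sqrt{q(T)}$, $X=X^G(\cdot,y)$ and $\rho(t)=q(T-t)$, so that $\rho'=-h(\rho)$ on $[0,T)$. On this interval we solve, path by path,
\[
Z'=AZ+G(X+Z)-G(X)+\sigma u,\qquad u=-\frac{\sigma Z}{\rho},\qquad Z(0)=x-y.
\]
The coefficients are Lipschitz in $Z$ on compact subintervals, so there is a unique continuous adapted mild solution. By \eqref{h},
\[
2\rho\<Az,z\>+h(\rho)|z|^2\le|\sigma z|^2,\qquad z\in D(A).
\]
Together with the dissipativity of $G$ this gives
\[
\frac d{dt}\frac{|Z|^2}{\rho}\le\frac{|\sigma Z|^2}{\rho^2}+\frac2\rho\<\sigma u,Z\>=-|u|^2.
\]
Hence
\[
\frac{|Z(t)|^2}{\rho(t)}+\int_0^t|u|^2ds\le a^2,\qquad t<T.
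\]
Thus $Z(t)\to0$ as $t\to T$, and $Q:=\int_0^T|u|^2ds\le a^2$. With $Z(T)=0$, the process $X+Z$ is the mild solution on $[0,T]$ that starts at $x$ and is driven by $W+\int_0^\cdot u\,ds$. Put $M=-\int_0^T\<u,dW\>$ and $U=f(X(T))\in[0,1]$. By Girsanov's theorem,
\[
P_T^Gf(x)=\E[e^{M-Q/2}U],\qquad P_T^Gf(y)=\E U.
\]

Take a standard normal variable $\eta$ independent of $W$, and define $\xi$ by $a\xi=M+\sqrt{a^2-Q}\,\eta$. For real $b$,
\[
\E[e^{ba\xi-b^2a^2/2}\mid W]=e^{bM-b^2Q/2}.
\]
The right side has mean $1$, so $\xi$ is standard normal. The case $b=1$ shows that $P_T^Gf(x)=\E[e^{a\xi-a^2/2}U]$.

The assertion is clear if $\E U\in\{0,1\}$. Otherwise let $c=-\Phi^{-1}(\E U)$, so that $\P(\xi>c)=\E U$. Taking expectations in $(1_{\{\xi>c\}}-U)(e^{a\xi}-e^{ac})\ge0$, we obtain
\[
P_T^Gf(x)\le\E[e^{a\xi-a^2/2}1_{\{\xi>c\}}]=\Phi(a-c)=\Theta_a(P_T^Gf(y)).\qedhere
\]
\end{proof}

\section{Proof and consequences of Theorem \ref{main}}

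\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{approx} and \ref{lip} give \eqref{iso} for continuous $f$. Approximation in $L^1(p_t(x,\cdot)+p_t(y,\cdot))$ extends it to Borel $f$.

Now let $f\ge0$ be bounded and let $\xi$ be standard normal. Choose a nondecreasing $g\ge0$ such that $g(\xi)$ has the law of $f$ under $p_t(y,\cdot)$. The sets $\{g>s\}$ are half-lines, possibly empty or all of $\R$. So \eqref{iso} gives $p_t(x,\{f>s\})\le\P(g(\xi+a)>s)$. Integrating in $s$ and using H\"older's inequality, we find
\[
p_tf(x)\le\E[g(\xi)e^{a\xi-a^2/2}]\le(p_tf^p(y))^{1/p}\exp\frac{a^2}{2(p-1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
(i) Since $\Theta_a(0)=0$, the measures $p_t(x,\cdot)$, $x\in H_0$, are mutually equivalent. Every nonzero finite invariant measure on $H_0$ is therefore equivalent to them.

Let $\mu_1,\mu_2$ satisfy (H4). Then so does $\mu=(\mu_1+\mu_2)/2$. By Proposition \ref{approx}, $p_t^{\mu_i}(x,\cdot)=p_t^\mu(x,\cdot)$ for $x\in{\rm supp}\,\mu_i$. Hence $\nu=\mu_1-\mu_2$ is $p_t^\mu$-invariant. It follows that $\nu^\pm\le\nu^\pm p_t^\mu$, and equality holds because the masses agree. If $\nu\ne0$, the measures $\nu^+$ and $\nu^-$ are nonzero, invariant and mutually singular, which is impossible.

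(ii) We use \cite[Proposition 4.1]{DRW}. It applies to a Markov operator with invariant measure $\mu$ that satisfies, for all $p>1$, a Harnack inequality whose exponent is continuous and vanishes on the diagonal. It asserts that such an operator maps $L^p(\mu)$, $p>1$, into continuous functions. This gives the first claim. The second follows from $\max_s(\Theta_a(s)-s)=2\Phi(a/2)-1$.

(iii) Write $P_t^n=P_t^{F_{1/n}}$. The sequence $(P_t^n(x,\cdot))_n$ is tight for $x\in H_0$, and hence for every $x\in H$ by Proposition \ref{lip}. By \eqref{stab} and a diagonal argument, a subsequence converges weakly for all $x\in H$ and all rational $t>0$. The limits $p_t(x,\cdot)$ satisfy \eqref{iso}, so they are carried by $H_0$.

For arbitrary $t>0$ take a rational $s\in(0,t)$ and a bounded Lipschitz $f$. The functions $P_{t-s}^nf$ are uniformly bounded and uniformly Lipschitz, and they converge on $H_0$. So $P_t^nf=P_s^nP_{t-s}^nf\to p_sp_{t-s}f$ on $H$ along the subsequence. Thus the limit kernels exist for all $t>0$ and inherit both inequalities. The same argument with arbitrary $s$ gives the semigroup property.
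\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
By the spectral theorem, $h(r)$ is the infimum of $\lambda^{-2\gamma}+2r\lambda$ over the spectrum of $-A$. The minimum over all $\lambda>0$ is attained at $\lambda=(\gamma/r)^{1/(1+2\gamma)}$. Hence
\[
h(r)\ge(1+2\gamma)(r/\gamma)^{2\gamma/(1+2\gamma)},\qquad t=\int_0^{q(t)}\frac{dr}{h(r)}\le(\gamma^{2\gamma}q(t))^{1/(1+2\gamma)}.
\]
Under the assumption on the $\lambda_k$, the minimizer lies within a factor $1+o(1)$ of an eigenvalue as $r\to0$. Both inequalities are then asymptotic equalities.
\end{proof}

\section{Construction of an extremal drift}

Here we assume (H1), (H2) and $\dim H=\infty$, and we put $N=\omega^++5$. We first find a moving linear functional $\psi(t)$ that collects as little noise as possible. We then build a drift whose linearization along one trajectory has $\psi$ as a solution of its adjoint equation. Finally we place dilated copies of such drifts in disjoint annuli.

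\begin{Lemma}\label{curve}
Let $T,\delta>0$ and let $z_0\in D(A^*)$ be a unit vector. There are $\ve\in(0,1)$ and a smooth curve $z(t)$, $0\le t\le T$, with $z(0)=z_0$, in the unit sphere of a finite-dimensional space $E_0\subset D(A^*)$, such that
\[
\psi(t)=\exp\Big(\int_0^t(\lambda(s)+\ve)ds\Big)z(t),\qquad\lambda=-\<A^*z,z\>,
\]
satisfies $J:=\int_0^T|\sigma\psi|^2dt\le q(T)+\delta$.
\end{Lemma}

\begin{proof}
The inequality $h(r)\ge c$ says that the generator $2rA-\sigma^2+c$ is dissipative, that is, its semigroup is contractive. This property passes to the adjoint and back. So $h$ does not change if $A$ is replaced by $A^*$ in \eqref{h}.

Choose $\ve'>0$ with $q_{\ve'}(T)<q(T)+\delta$, and put $\rho(t)=q_{\ve'}(T-t)>0$. Given $\eta>0$, continuity and compactness of $[0,T]$ provide a step function $z$, whose values are unit vectors in $D(A^*)$, such that
\[
|\sigma z|^2+2\rho\lambda\le h(\rho)+\eta\rho.
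\]
With $m(t)=\exp(2\int_0^t\lambda\,ds)$ this gives $(e^{-\eta t}m\rho)'\le-e^{-\eta t}m|\sigma z|^2$. For small $\eta$ we conclude that
\[
\int_0^Tm|\sigma z|^2dt\le e^{\eta T}\rho(0)<q(T)+\delta.
\]
Let $E_0\subset D(A^*)$ have finite dimension at least $2$ and contain $z_0$ and the values of $z$. Its unit sphere is connected, so $z$ is an a.e.\ limit of smooth curves in that sphere starting at $z_0$. By dominated convergence, the strict inequality persists for one of these curves and for a small $\ve>0$.
\end{proof}

\begin{Lemma}\label{block}
Let $\psi$ be as in Lemma \ref{curve}. There are a map $\Psi\in C_b^\infty(H;H)$ with finite-dimensional range, supported in an annulus $\{c<|x|<C\}$ with $c>0$, and a smooth curve $\bar x:[0,T]\to D(A)$ in this annulus, such that
\begin{align}
&\<D\Psi(x)v,v\>\le N|v|^2,\qquad\<\Psi(x),x\>\le|x|^2\qquad(x,v\in H),\label{b1}\\
&\bar x'=(A-N)\bar x+\Psi(\bar x),\qquad\psi'=-(A^*-N+D\Psi(\bar x)^*)\psi.\label{b2}
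\end{align}
\end{Lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection onto $E=E_0+A^*E_0$. The vector $w=z'+\lambda z+A^*z$ lies in $E$ and is orthogonal to $z$. The skew-adjoint operator $B(t)x=\<x,z\>w-\<x,w\>z$ satisfies $B(t)^*z=-w$.

Since $D(A)$ is infinite-dimensional, it contains a unit vector $b$ with $b\perp E$ and $Ab\perp E$. The operator $B_0x=\<x,Ab\>b-\<x,b\>Ab$ is skew-adjoint and vanishes on $E$, and $(A+B_0)b=\<Ab,b\>b$. Put
\[
s(t)=\exp((\<Ab,b\>-N)t),\qquad\bar x(t)=s(t)b.
\]
As $s'<0$, the coordinate $\<x,b\>$ determines the time along $\bar x$. Extend $B\circ s^{-1}$ to a smooth function on $\R$ whose values are skew-adjoint and vanish on $E^\perp$. Add $(N-\ve)\pi$ and multiply by a cutoff. This yields $M\in C_c^\infty(\R;L(H))$, supported in $[s_0,\infty)$ for some $s_0>0$, with
\[
M=\pi M\pi,\qquad\<Mv,v\>\le(N-\ve)|v|^2,\qquad M(s(t))=(N-\ve)\pi+B(t).
\]

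Let $\eta>0$. Because $\int dr/r$ diverges at $0$ and at $\infty$, there are smooth functions $\theta_1,\theta_2:[0,\infty)\to[0,1]$ with $|r\theta_i'(r)|\le\eta$ and the following properties. The function $\theta_1$ has compact support in $(0,\infty)$ and equals $1$ near $[s(T),1]$. The function $\theta_2$ equals $1$ near $0$ and vanishes on $[\eta,\infty)$. With $x^\perp=x-\<x,b\>b$, define
\[
\Psi(x)=\theta_1(|x|)B_0x+\theta_2(|x^\perp|)M(\<x,b\>)x.
\]
The claims on smoothness, range and support are clear. Since $Mx=Mx^\perp$,
\[
\|D\Psi(x)-\theta_1B_0-\theta_2M\|\le\eta(\|B_0\|+\|M\|_\infty+\|M'\|_\infty).
\]
Also $\<\Psi(x),x\>=\theta_2\<Mx^\perp,x^\perp\>$ is at most $N\eta^2$, and it vanishes if $|x|<s_0$. So \eqref{b1} holds for small $\eta$.

Along the curve, $\Psi(\bar x)=B_0\bar x$, which gives the first equation in \eqref{b2}. Moreover $D\Psi(\bar x)=B_0+(N-\ve)\pi+B$. Hence
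\[
(A^*-N+D\Psi(\bar x)^*)z=A^*z-\ve z-w=-z'-(\lambda+\ve)z,
\]
which gives the second.
\end{proof}

\begin{Lemma}\label{inv}
Let $\Psi\in C^1(H;H)$ satisfy \eqref{b1}, $\Psi(0)=0$ and $\|D\Psi(x)\|\le|x|^{1/2}$, and let it map bounded sets to relatively compact sets. Then $F=\Psi-NI$ is $m$-dissipative and \eqref{eq} has a mild solution $X(t,x)$. There is a measure $\mu$ as in {\rm(H4)}, with all moments finite and $H_0=H$, and $p_t^\mu(x,\cdot)$ is the law of $X(t,x)$.
\end{Lemma}

\begin{proof}
The map $F$ is continuous and dissipative on $H$, hence $m$-dissipative. For a continuous path $w$ consider
\[
Z'=(A-N)Z+\Psi(Z+w),\qquad Z(0)=x.
\]
From \eqref{b1} and $|\Psi(x)|\le|x|^{3/2}$ we get $\<\Psi(Z+w),Z\>\le2|Z+w|^2+|w|^4$. By the choice of $N$,
\begin{equation}\label{apr}
|Z(t)|^2\le e^{-2t}|x|^2+10\int_0^te^{-2(t-s)}(1+|w(s)|^4)ds.
\end{equation}
So $Z$ is global. For two paths, dissipativity gives
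\[
|Z_1(t)-Z_2(t)|\le\int_0^te^{\omega(t-s)}|\Psi(Z_2+w_1)-\Psi(Z_2+w_2)|ds.
\]
Thus $w\mapsto Z$ extends to a solution map from $L^4(0,T;H)$ to $C([0,T];H)$, Lipschitz on bounded sets.

Let $S_t=e^{t(A-N)}$ and take $w=\widetilde W$, where $\widetilde W(t)=\int_0^tS_{t-s}\sigma dW(s)$. Then $X=Z+\widetilde W$ solves \eqref{eq}. By \eqref{stab} it is the limit of $X^{F_\alpha}$ and defines a Feller semigroup. Once $\mu$ is constructed, Proposition \ref{approx} identifies this semigroup with $p_t^\mu$.

The covariances of $\widetilde W(t)$, $t\ge0$, are dominated by one trace class operator. So their laws are tight, and by \eqref{apr} all moments of $X(t)=X(t,0)$ are bounded in $t$. In
\[
X(t)=\widetilde W(t)+\int_0^tS_{t-s}\Psi(X(s))ds
\]
split the integral according to whether $|X(s)|\le r$ or not. The first part lies in the closed convex hull of $\{e^uS_u\Psi(x):u\ge0,\ |x|\le r\}$, which is compact. The norm of the second has mean at most $Cr^{-1/2}$. Hence the laws of $X(t)$ are tight. The Krylov--Bogolyubov theorem gives an invariant measure $\mu$ with all moments finite. It\^o's formula for $\<X,\zeta\>$, $\zeta\in D(A^*)$, shows that $\mu$ satisfies (H4).

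It remains to find the support. Put $w_k(t)=\int_0^tS_{t-s}k(s)ds$. The support of the Gaussian vector $(\widetilde W,\widetilde W(T))$ in $L^4(0,T;H)\times H$ contains $(w_k,w_k(T))$ whenever $k=\sigma u$ with $u\in L^2(0,T;H)$. As $\sigma$ has dense range, it contains these pairs for all $k\in L^2(0,T;H)$. For $x,y\in D(A)$, let $g:[0,T]\to H$ be the affine path from $x$ to $y$, and let $k=g'-Ag-F(g)$. The solution for $w=w_k$ is $Z=g-w_k$. So $y$ is in the support of the law of $X(T,x)$. By density and \eqref{stab}, this law has full support for every $x\in H$. Hence so does $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
Fix a countable subset of $D(A^*)$ that is dense in the unit sphere. Let $(T_n,z_n)$ run through all pairs of a positive rational and an element of this set, each pair infinitely often. Lemmas \ref{curve} and \ref{block}, with $\delta=1/n$, give $\psi_n$, $J_n$, $\Psi_n$, $\bar x_n$ and annuli $\{c_n<|x|<C_n\}$. Define
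\[
\Psi(x)=\sum_nR_n\Psi_n(x/R_n),\qquad F=\Psi-NI,
\]
where the $R_n$ are chosen successively so that
\[
c_nR_n>C_{n-1}R_{n-1}+1,\qquad c_nR_n\ge\|D\Psi_n\|_\infty^2,\qquad R_n\ge\|D^2\Psi_n\|_\infty+nK_n.
\]
The constant $K_n$ is specified below and does not depend on any $R_m$. The summands live in disjoint annuli tending to infinity, and \eqref{b1} is invariant under the dilation. So $\Psi$ is smooth, $\|D^2\Psi\|_\infty\le1$, and Lemma \ref{inv} applies.

For $|v|\le n$ let $\xi$ solve, on $[0,T_n]$,
\[
d\xi=(A-N+D\Psi_n(\bar x_n(t)))\xi\,dt+\sigma dW,\qquad\xi(0)=v.
\]
Its moments are bounded uniformly in $t$ and $v$, and it does not depend on the $R_m$. Since $\psi_n$ moves in a finite-dimensional subspace of $D(A^*)$, It\^o's formula and \eqref{b2} give
\begin{equation}\label{gauss}
\<\xi(T_n),\psi_n(T_n)\>=\<v,z_n\>+\int_0^{T_n}\<\sigma\psi_n,dW\>\sim\mathcal N(\<v,z_n\>,J_n).
\end{equation}

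Put $y_n=R_n\bar x_n(0)$. By \eqref{b2}, $\hat X=R_n\bar x_n+\xi$ is a mild solution starting at $y_n+v$ with drift $F(\hat X)+k$, where
\[
-k=\Psi(R_n\bar x_n+\xi)-\Psi(R_n\bar x_n)-D\Psi(R_n\bar x_n)\xi.
\]
Let $d_n>0$ be the distance from the curve $\bar x_n$ to the complement of its annulus. Taylor's formula, applied separately for $|\xi|<d_nR_n$ and $|\xi|\ge d_nR_n$, gives
\[
|k|\le R_n^{-1}\big(\|D^2\Psi_n\|_\infty|\xi|^2+d_n^{-1}|\xi|^3\big).
\]
By \eqref{stab} there is therefore a constant $K_n$, independent of the $R_m$ and of $v$, with
\begin{equation}\label{close}
|\psi_n(T_n)|\;\E|X(T_n,y_n+v)-\hat X(T_n)|\le K_n/R_n\le1/n.
\end{equation}

Now fix $v\ne0$ and a rational $T>0$. Choose a subsequence along which $T_n=T$, $z_n\to v/|v|$ and $J_n\to J\le q(T)$. Put $\ell_n(x)=\<x-R_n\bar x_n(T),\psi_n(T)\>$. By \eqref{gauss} and \eqref{close}, the laws of $\ell_n$ under $p_T(y_n,\cdot)$ and $p_T(y_n+v,\cdot)$ converge weakly to $\mathcal N(0,J)$ and $\mathcal N(|v|,J)$.

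We test \eqref{opt1} and \eqref{opt2} at time $T$ with $y=y_n$ and $f=g\circ\ell_n$, where $g$ is bounded and continuous. If $J>0$, let $g$ approximate the indicator of a half-line in \eqref{opt1}, and a multiple of $r\mapsto\exp(|v|r/((p-1)J))$ in \eqref{opt2}. The two suprema are then at least
\[
\Theta_{|v|/\sqrt J}(s)\qquad\text{and}\qquad\exp\frac{p|v|^2}{2(p-1)J}.
\]
If $J=0$, functions $g$ with $g(0)=0$ show that they equal $1$ and $\infty$. This proves the lower bounds at rational times.

Both suprema are nonincreasing in time. Indeed, if $f$ is admissible at time $T>t$, then $p_{T-t}f$ is admissible at time $t$, by Jensen's inequality. Since $q$ is continuous, the lower bounds hold for all $t>0$. The upper bounds are Theorem \ref{main} if (O) holds, and they are trivial otherwise.
\end{proof}

\section{A measure satisfying (H4) without full support}

\begin{proof}[Proof of Theorem \ref{supp}]
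Let $e_k$ be the orthonormal eigenfunctions of $-A$, with eigenvalues $\lambda_k=\pi^2k^2$, and write $x_k=\<x,e_k\>$. Let $\nu=\mathcal N(0,(-2A)^{-1})$. For $n\ge1$ put
\[
\eta_n(x)=n\Big(8^{-n}\sum_{8^n\le k<2\cdot8^n}2\lambda_kx_k^2-1\Big),\qquad g_n=x_1+2^{-n}+\eta_n,\qquad V_n=8^n(g_n^+)^2.
\]
Each $V_n$ is convex and $C^1$. So $V=\sum_nV_n$ is convex and lower semicontinuous, $V(0)=0$, and $F=-\partial V$ is $m$-dissipative.

Under $\nu$ the variables $2\lambda_kx_k^2$ are squares of independent standard normals. The standard bound $\P(|\chi_d^2/d-1|>\delta)\le2e^{-d\delta^2/8}$, $0<\delta<1$, gives
\begin{equation}\label{chi}
\nu(|\eta_n|>2^{-n-3})\le2\exp(-2^{n-9}/n^2).
\end{equation}
Hence $g_n\to x_1$ $\nu$-a.e., and $V=\infty$ $\nu$-a.e.\ on $\{x_1>0\}$.

The set $\mathcal D=\{\limsup_ng_n<0\}$ contains $\nu$-almost all of $\{x_1<0\}$. It also contains every finite combination of the $e_k$, since for these $\eta_n=-n$ eventually. Let $x\in\mathcal D$. Only finitely many $V_n(x)$ and $DV_n(x)$ are nonzero, and adding the subgradient inequalities shows that $\sum_nDV_n(x)\in\partial V(x)$. For each $k$, all but finitely many $V_n$ vanish on a short segment through $x$ in the direction $e_k$. So $V$ is differentiable at $x$ in each of these directions, and the subgradient is unique. Thus $D(F)$ is dense, and $F_0=-\sum_nDV_n$ on $\mathcal D$.

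Let $\mu$ be the probability measure proportional to $e^{-2V}\nu$. It is equivalent to the restriction of $\nu$ to $\{x_1<0\}$. So $\mu(D(F))=1$ and $H_0=\{x_1\le0\}$. With $V_0=0$, we claim that
\begin{equation}\label{sum}
\sum_n\int(1+|x|^2)|DV_n|e^{-2V_{n-1}}d\nu<\infty.
\end{equation}
First, $|DV_n|\le C^n(1+|x|)^31_{\{g_n>0\}}$. Second, let $n\ge2$ and suppose that $g_n>0$, $|\eta_n|\le2^{-n-3}$ and $|\eta_{n-1}|\le2^{-n-2}$. Then $g_{n-1}\ge2^{-n-1}$, and so $V_{n-1}\ge2^{n-5}$. With \eqref{chi} this shows that $\int1_{\{g_n>0\}}e^{-4V_{n-1}}d\nu$ decays faster than any geometric sequence. The Cauchy--Schwarz inequality now proves \eqref{sum}. In particular $\int(1+|x|^2)(1+|F_0|)d\mu<\infty$.

Finally, let $U_m=V_1+\dots+V_m$ and $\varphi\in\mathcal E_A$. Gaussian integration by parts gives
\[
\int\big(\tfrac12{\rm Tr}D^2\varphi+\<x,AD\varphi\>\big)e^{-2U_m}d\nu=\sum_{n\le m}\int\<DV_n,D\varphi\>e^{-2U_m}d\nu.
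\]
By \eqref{sum} and dominated convergence we may let $m\to\infty$. This gives $\int L_0\varphi\,d\mu=0$, so $\mu$ satisfies (H4).
\end{proof}

\end{document}
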